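\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage{lmodern}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\partial}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\xr}{\rtimes_{\mathrm{r}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{The Haagerup cocycle without strong hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Yu's theorem, that hyperbolic groups act properly by affine isometries on $\ell^p$-spaces for all large $p$, in about a page, starting from the four-point condition. We rewrite Nica's Haagerup cocycle so that it no longer needs a strongly hyperbolic metric; when such a metric is given, we recover his theorem exactly. We also give a direct proof of his companion theorem on the KMS states of the Busemann flow.
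\end{abstract}

\maketitle

\section{Introduction}
The inequality defining a hyperbolic group has a bounded error term, whereas summing over the group calls for errors that decay exponentially. Bridging this gap is the main difficulty in Yu's theorem \cite{Yu}: for all sufficiently large $p$, a hyperbolic group acts properly by affine isometries on an $\ell^p$-space.

There are several ways of doing it. Yu, and later Alvarez and Lafforgue \cite{AL1}, average repeatedly along geodesics. Bourdon \cite{Bou} and Nica \cite{Nic1} use analysis on the boundary. In \cite[Thm.4.1]{Nic2}, Nica writes down a very simple cocycle, modelled on Haagerup's cocycle for free groups \cite{Haa}. His verification is short, but it presupposes an invariant strongly hyperbolic metric on the group. The existence of such a metric is a substantial theorem, obtained from Mineyev's construction \cite{Min} or from estimates on the Green function of a random walk \cite{NS}.

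The aim of this note is to remove that prerequisite. A change of basepoint turns Nica's formula into one which is a cocycle for \emph{any} invariant function of three variables in place of the Gromov product. So there is no need to improve the metric. It suffices to improve the Gromov product, and Frink's chain argument \cite{Fri} does this in a few lines. The whole proof consists of Lemma~\ref{lem: chain} and Theorem~\ref{thm: main}, and it quotes no other result.

The closest earlier proof is that of Chatterji, Dahmani, Haettel, and L\'ecureux \cite{CDHL}. The scheme of comparing, from every basepoint, the visual distances of $1$ and $g$ to a test point appears there. Their visual distance is defined by path integrals. Its upper bound needs estimates along geodesics, and its lower bound needs a continuity argument and excludes nearby points. They then form a bundle of weighted $L^p$-spaces, and prove properness by estimating volumes of thickened geodesics. None of these steps is needed here: the upper bound holds by definition, the lower bound holds for all pairs, and properness is read off from single values of the cocycle. The chain kernel that we use is the one behind visual metrics on the boundary \cite[Ch.7]{GH}. Its version inside the space is recorded by Alvarez and Lafforgue \cite{AL2}, who apply it to quotients of $\ell^p$ for $p$ near $1$. Our contribution is therefore a shorter route rather than a new tool. We do not recover the sharper exponents of \cite{Bou, CDHL}, or the more general setting of \cite{CDHL}.

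The other theorem of \cite{Nic2} describes the KMS states of a flow defined by a given strongly hyperbolic metric. In Section~\ref{sec: kms}, which plays no role in the proof of Yu's theorem, we prove it without invoking the Kumjian--Renault criterion \cite{KR} or the results of \cite{Coo, BHM}. The methods in that section are classical, and we claim only a compact arrangement of them.

\section{The chained Gromov product}\label{sec: chain}
\subsection{Chains in hyperbolic spaces} Let $X$ be a metric space, with distance $|x,y|$ and Gromov product $\la x,y\ra_o=\frac12\big(|o,x|+|o,y|-|x,y|\big)$. By the triangle inequality,
\begin{align}\label{eq: basic}
|o,x|-|x,y|\leq \la x,y\ra_o\leq |o,y|.
\end{align}
We call $X$ \emph{$\delta$-hyperbolic} if $\la x,y\ra_o\geq \min\{\la x,z\ra_o,\la z,y\ra_o\}-\delta$ for all $x,y,z,o\in X$. Following \cite{NS, Nic2}, we call it \emph{strongly hyperbolic} if $e^{-\la\cdot,\cdot\ra_o}$ obeys the triangle inequality for every $o$.

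One can always force that inequality. Define the \emph{chained product} $[x,y]_o$ by
\begin{align*}
e^{-[x,y]_o}=\inf \sum_{i=1}^n e^{-\la x_{i-1},x_i\ra_o},
\end{align*}
the infimum being over all chains $x=x_0,x_1,\dots,x_n=y$ in $X$ with $n\geq 1$ links. The chained product is symmetric in $x$ and $y$, and invariant under isometries. The one-link chain gives $[x,y]_o\geq \la x,y\ra_o$, and adding one link to a chain gives
\begin{align}\label{eq: lip}
\big|e^{-[z,y]_o}-e^{-[z',y]_o}\big|\leq e^{-\la z,z'\ra_o}.
\end{align}
The \emph{defect} of $X$ is the least $\kappa\in[0,\infty]$ such that, for all $x,y,o\in X$,
\begin{align}\label{eq: defect}
\la x,y\ra_o\leq [x,y]_o\leq \la x,y\ra_o+\kappa.
\end{align}
Thus $X$ is strongly hyperbolic exactly when $\kappa=0$. The next lemma is Frink's argument \cite{Fri}.

\begin{lem}\label{lem: chain}
If $X$ is $\delta$-hyperbolic with $e^{2\delta}\leq 2$, then its defect is at most $\log 2$.
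\end{lem}

\begin{proof}
Fix $o$, and call $w(x,y)=e^{-\la x,y\ra_o}$ the weight of the link $(x,y)$. We show, by induction on $n$, that a chain $x_0,\dots,x_n$ of total weight $W$ has $w(x_0,x_n)\leq 2W$.

Let $(x_{k-1},x_k)$ be the link at which the running total first exceeds $W/2$. The part of the chain before this link, and the part after it, each weigh at most $W/2$. By induction, each of them, if non-empty, can be replaced by a single link of weight at most $W$. Now $x_0$ and $x_n$ are joined by at most three links, each of weight at most $W$. Applying hyperbolicity at most twice, we get $w(x_0,x_n)\leq e^{2\delta}W\leq 2W$.
\end{proof}

\subsection{Metrics of finite defect on hyperbolic groups} A finitely generated group $\G$ is hyperbolic if it has a word metric which is $\delta$-hyperbolic for some $\delta$. As in \cite{Nic2}, a metric on $\G$ is \emph{admissible} if it is left-invariant, quasi-isometric to a word metric, and roughly geodesic. The last condition asks for a constant $C\geq 0$ such that any two points are the endpoints of a map $\gamma:[0,L]\to\G$ with
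\begin{align*}
\big|\,|\gamma(s),\gamma(t)|-|s-t|\,\big|\leq C\qquad (s,t\in[0,L]).
\end{align*}
Put $|x|=|1,x|$. Balls in an admissible metric are finite and grow at most exponentially, so $\sum_{x\in\G} e^{-p|x|}$ converges for all large $p$.

A word metric multiplied by $\lambda>0$ is admissible, with $C=\lambda$, and its hyperbolicity constant gets multiplied by $\lambda$. By Lemma~\ref{lem: chain}, \emph{a small multiple of the word metric on a hyperbolic group is an admissible metric of finite defect}.

\section{The Haagerup cocycle}\label{sec: haag}
\subsection{Moving the basepoint} The cocycle of \cite{Nic2} is the left-hand side of the identity
\begin{align}\label{eq: move}
\la g,x\ra_1-\la g,y\ra_1=\la 1,y\ra_x-\la g,y\ra_x, \tag{$\dagger$}
\end{align}
in which both sides equal $\frac12\big(|x|-|y|-|x,g|+|y,g|\big)$. Consider an oriented edge $(x,y)$ in the Cayley tree of a free group. Then $\la z,y\ra_x$ is $1$ if the edge points towards $z$, and $0$ otherwise. So \eqref{eq: move} is $\pm 1$ on the edges between $1$ and $g$, and $0$ elsewhere; this is Haagerup's cocycle.

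The left-hand side of \eqref{eq: move} is a cocycle because the Gromov product comes from a metric. The right-hand side is a cocycle merely because the Gromov product is invariant. We may therefore substitute the chained product on the right.

\subsection{The cocycle for hyperbolic groups} Give the hyperbolic group $\G$ an admissible metric with finite defect $\kappa$ and rough geodesic constant $C$. Fix $K>2C+\kappa$, and let $\G$ act diagonally on
\begin{align*}
\Delta=\big\{(x,y)\in\G\times\G: K-C\leq |x,y|\leq K+C\big\}.
\end{align*}
For $g\in\G$, define a function on $\Delta$ by
\begin{align*}
c_g(x,y)=[1,y]_x-[g,y]_x.
\end{align*}
By invariance, $c_g=F-g.F$ where $F(x,y)=[1,y]_x$. Hence $c_{gh}=c_g+g.c_h$.

\begin{thm}\label{thm: main}
Let $p\in[1,\infty)$ be so large that $\sum_{x\in\G}e^{-p|x|}<\infty$. Then, for each $g\in\G$, we have $c_g\in\ell^p(\Delta)$ and
\begin{align*}
\|c_g\|_p^p\geq (K-2C-\kappa)^p\;\frac{|g|-K-C}{K}.
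\end{align*}
Consequently, $(g,\phi)\mapsto g.\phi+c_g$ is a proper affine isometric action of $\G$ on $\ell^p(\Delta)$.
\end{thm}

\begin{proof}
Let $(x,y)\in\Delta$. By \eqref{eq: basic} and \eqref{eq: defect}, both $[1,y]_x$ and $[g,y]_x$ are at most $M=K+C+\kappa$. As $|u-v|\leq e^M|e^{-u}-e^{-v}|$ for $u,v\leq M$, it follows from \eqref{eq: lip} and \eqref{eq: basic} that
\begin{align*}
|c_g(x,y)|\leq e^M e^{-\la 1,g\ra_x}\leq e^{M+|g|}\,e^{-|x|}.
\end{align*}
Each $x$ is the first entry of the same finite number of pairs in $\Delta$, so $c_g\in\ell^p(\Delta)$.

Next, let $\gamma:[0,L]\to\G$ be a rough geodesic from $1$ to $g$, so that $L\geq |g|-C$. The pairs
\begin{align*}
(x,y)=\big(\gamma(iK),\gamma(iK+K)\big),\qquad 0\leq i<\lfloor L/K\rfloor,
\end{align*}
lie in $\Delta$, and they are distinct because $K>C$. For each of them, both $|y|-|x|$ and $|x,g|-|y,g|$ are at least $K-2C$. By \eqref{eq: defect},
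\begin{align*}
-c_g(x,y)&\geq \la g,y\ra_x-\la 1,y\ra_x-\kappa\\
&=\tfrac12\big(|y|-|x|+|x,g|-|y,g|\big)-\kappa\;\geq\; K-2C-\kappa.
\end{align*}
There are at least $(|g|-K-C)/K$ such pairs, and the lower bound follows.
\end{proof}

For a small multiple of the word metric, this is Yu's theorem. For a strongly hyperbolic admissible metric, $\kappa=0$ and $c_g$ is given by \eqref{eq: move}. We then obtain \cite[Thm.4.1]{Nic2}, with the same set $\Delta$, the same cocycle, the same condition $K>2C$, and the same exponents and growth bound as in its proof.

\section{The Busemann flow}\label{sec: kms}
\subsection{Preliminaries} Now let $\G$ be a non-elementary hyperbolic group with a given strongly hyperbolic admissible metric. We use the following basic facts \cite[Ch.7, 8]{GH}: the space $\G\cup\bd\G$ is compact and metrizable; $\G$ has exponential growth; $\bd\G$ is infinite and has no point fixed by all of $\G$; and an element of infinite order fixes exactly two points of $\bd\G$.

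Put $d(x,y)=e^{-\la x,y\ra_1}\leq 1$. Boundary points are represented by sequences with $d(x_m,x_n)\to0$, so the triangle inequality lets $d$ extend continuously to $\G\cup\bd\G$, and the extension is a compatible metric on $\bd\G$. Let $D$ be the Hausdorff dimension of $(\bd\G,d)$, and let $\Hs^\beta$ denote $\beta$-dimensional Hausdorff measure. The Busemann cocycle $b(g)(x)=|x|-|g^{-1}x|$ satisfies
\begin{gather}
e^{b(g)(x)}=\frac{e^{-|g|}}{d(g,x)^2},\qquad d(g^{-1},g^{-1}x)=\frac{e^{-|g|}}{d(g,x)},\label{eq: zoom}\\
d(g^{-1}x,g^{-1}y)^2=e^{b(g)(x)}\,e^{b(g)(y)}\,d(x,y)^2,\label{eq: conf}
\end{gather}
as one sees by expanding the Gromov products. Since $d(g,x)\geq e^{-|g|}$, the function $b(g)$ and these identities extend continuously to $x,y\in\G\cup\bd\G$.

The Busemann flow on the reduced crossed product $C(\bd\G)\xr\G$ is determined by $\sigma_t(\phi g)=e^{itb(g)}\phi g$. For $\beta\in\R$, a state $\omega$ is \emph{$\beta$-KMS} if $\omega(aa')=\omega(a'\sigma_{i\beta}(a))$ for all finite sums $a,a'$ of elements $\phi g$. A Borel probability measure $\nu$ on $\bd\G$ defines the state $\omega_\nu\big(\sum\phi_g g\big)=\int\phi_1\,d\nu$. We call $\nu$ \emph{$\beta$-conformal} if $g_*\nu=e^{\beta b(g)}\nu$ for all $g\in\G$.

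If a state restricts to $\nu$ on $C(\bd\G)$, then the KMS identity for $a=\phi g$ and $a'=g^{-1}\psi$ reads
\begin{align*}
\int\phi\psi\,d\nu=\int\phi\psi\, e^{-\beta b(g)}\,d(g_*\nu).
\end{align*}
So a $\beta$-KMS state restricts to a $\beta$-conformal measure. Conversely, if $\nu$ is $\beta$-conformal then $\omega_\nu$ is $\beta$-KMS, because both sides of the KMS identity vanish for $a=\phi g$ and $a'=h\psi$ with $h\neq g^{-1}$.

\subsection{Conformal measures and KMS states} The following is a form of Sullivan's shadow lemma \cite{Sul, Coo}. The symbols $\lesssim$ and $\asymp$ hide positive constants depending only on the metric, $\nu$, and $\beta$.

\begin{lem}\label{lem: shadow}
If $\nu$ is a $\beta$-conformal probability measure, then $\beta=D>0$ and $\nu\asymp\Hs^D$.
\end{lem}

\begin{proof}
The support of $\nu$ is invariant, so it contains two distinct points. Hence there is $\theta\in(0,1)$ such that the complement of any Borel set of diameter at most $\theta$ has measure at least $\theta$.

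Let $B\subseteq\bd\G$ be the closed ball with centre $\xi$ and radius $r\in(0,1]$. Put $A=e^{2C}$ and $t=\theta r/(4A)$. Take rough geodesics from $1$ to points $x_n\to\xi$. Infinitely many of them pass through the same element $g$ at time $T=-\log t$. Then $|g|\leq T+C$ and $\la g,x_n\ra_1\geq T-2C$, so
\begin{align*}
t/A\leq e^{-|g|}\leq d(g,\xi)\leq At=\theta r/4.
\end{align*}
For $\eta\in B$ we have $t/A\leq d(g,\eta)\leq 2r$, and \eqref{eq: zoom} gives $e^{b(g)(\eta)}\asymp 1/r$. For $\eta\notin B$ we have $d(g,\eta)\geq r/2$, and \eqref{eq: zoom} gives $d(g^{-1},g^{-1}\eta)\leq\theta/2$. Thus the complement of $g^{-1}B$ has diameter at most $\theta$, and
\begin{align*}
1\asymp\nu(g^{-1}B)=\int_B e^{\beta b(g)}\,d\nu\asymp r^{-\beta}\nu(B).
\end{align*}

So $\nu(B)\asymp r^\beta$. This forces $\beta>0$, for otherwise infinitely many points would have mass bounded away from zero. The upper bound on balls gives $\nu\lesssim\Hs^\beta$. Let $E$ be closed, with $r$-neighbourhood $E_r$. By the lower bound, a maximal $r$-separated subset of $E$ has $\lesssim r^{-\beta}\nu(E_r)$ points, and the $r$-balls around these points cover $E$. Letting $r\to0$ gives $\Hs^\beta(E)\lesssim\nu(E)$. In particular $\Hs^\beta$ is finite, and the inequality passes to Borel sets by regularity. Hence $\nu\asymp\Hs^\beta$, and $\beta=D$.
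\end{proof}

\begin{thm}[{\cite[Thm.3.2]{Nic2}}]
The measure $\Hs^D$ is finite and non-zero, and its normalization $\mu$ defines a $D$-KMS state $\omega_\mu$ for the Busemann flow. If $\G$ is torsion-free, then there is no other KMS state, at any inverse temperature.
\end{thm}

\begin{proof}
We first produce a conformal measure, by Patterson's method \cite{Pat}. Let $V(t)$ count the elements with $|x|\leq t$. Cutting a rough geodesic from $1$ at time $s+2C$ shows that $V(s+t+3C)\leq V(s+3C)V(t+3C)$ for $s,t\geq 0$. By Fekete's lemma, $V$ has an exponential growth rate $v>0$, and $V(t+3C)\geq e^{vt}$. Therefore
\begin{align*}
P(s)=\sum_{x\in\G}e^{-s|x|}=s\int_0^\infty V(t)e^{-st}\,dt
\end{align*}
is finite for $s>v$, and tends to infinity as $s\downarrow v$. The probability measure $\nu_s$ giving mass $e^{-s|x|}/P(s)$ to each $x\in\G$ satisfies $g_*\nu_s=e^{sb(g)}\nu_s$. Any weak limit point on $\G\cup\bd\G$, as $s\downarrow v$, is carried by $\bd\G$ and is $v$-conformal. By Lemma~\ref{lem: shadow}, $\Hs^D$ is finite and non-zero.

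On a set where $b(g)$ stays within $\epsilon$ of a constant $u$, the map $g^{-1}$ multiplies distances by factors between $e^{u-\epsilon}$ and $e^{u+\epsilon}$, by \eqref{eq: conf}. Partitioning a Borel set $E$ into such sets, and letting $\epsilon\to0$, we get $\Hs^D(g^{-1}E)=\int_E e^{Db(g)}\,d\Hs^D$. So $\mu$ is $D$-conformal, and $\omega_\mu$ is $D$-KMS.

Now let $\omega$ be a $\beta$-KMS state, with restriction $\nu$. By Lemma~\ref{lem: shadow}, $\beta=D$. The signed measure $\nu-\mu$ satisfies the conformality equation, hence so do its positive and negative parts. If $\nu\neq\mu$, these parts normalize to mutually singular conformal probability measures, contradicting the lemma. Thus $\nu=\mu$.

Finally, let $\G$ be torsion-free, and let $g\neq1$. By Cauchy--Schwarz, $|\omega(\phi g)|^2\leq\int|\phi|^2\,d\mu$, so $\omega(\phi g)=\int\phi f\,d\mu$ for some $f\in L^2(\mu)$. The flow fixes each $\psi\in C(\bd\G)$, so $\omega(\psi\phi g)=\omega(\phi g\psi)$ for all $\phi$. This says that $(\psi-g.\psi)f=0$ almost everywhere. Letting $\psi$ run through a countable family that separates points, we see that $f$ vanishes almost everywhere off the two fixed points of $g$. These are $\mu$-null, since $D>0$. Hence $\omega(\phi g)=0$, and $\omega=\omega_\mu$.
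\end{proof}

The last paragraph is an elementary case of the relation between KMS states and isotropy groups described by Neshveyev \cite{Nes}. For the flows that arise from random walks, see also \cite{CT}.

\end{document}
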